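\documentclass[aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{Frozen-coordinate criteria cannot locate the order-chaos transition:\\
twin potentials and a rigorous overlap test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Toda-Brumer-Duff (TBD) criterion, and its amendment by Sattin and Salasnich, try to detect chaos from the linearized equations with the coordinates held fixed. The amended test is qualitative, and its quantitative form was left open. We prove that it has no exact form. Neither has any other criterion based on the statistics of local quantities, however many derivatives of the potential it uses. We construct a family of smooth planar wells with identical local data, in which the onset of chaos can be placed at any prescribed energy, to any prescribed accuracy. For every $T$ we also construct two wells with identical statistics of trajectory arcs of duration $T$: one is regular, the other is chaotic on as large a fraction of the energy shell as desired. Both results rest on an exact reduction to a linked twist map. For the wells concerned, the reduction yields an analytical criterion with no false positives.
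\end{abstract}

\maketitle

\section{Introduction}

A particle in a potential well often moves regularly at low energy and chaotically at high energy. The usual ways of telling the two regimes apart require the integration of trajectories. They include Lyapunov exponents, Poincar\'e plots, and faster indicators such as FLI, OFLI and SALI \cite{fli,ofli,sali}. Analytical criteria aim instead to read the answer off the potential. We consider the Hamiltonians
\begin{equation}
H=\frac{|{\bf p}|^2}{2}+V({\bf q}),\qquad {\bf q}=(x,y),
\end{equation}
for which a small displacement ${\bf D}=(\delta{\bf q},\delta{\bf p})$ obeys
\begin{equation}
\dot{\bf D}=\hat{\bf M}\,{\bf D},\qquad
\hat{\bf M}=\begin{pmatrix}0&\hat{\bf I}\\-\partial^2V&0\end{pmatrix}.
\end{equation}

Toda \cite{toda} and Brumer and Duff \cite{brumer} froze the coordinates in $\hat{\bf M}$ and took a positive eigenvalue as the sign of chaos. Benettin et al.\ \cite{benettin} showed that this test is unreliable, and repairs were proposed by Cerjan and Reinhardt \cite{cerjan} and by Kosloff and Rice \cite{kosloff}. Related tests use the curvature of a metric attached to $V$ \cite{casetti,horwitz}. Sattin and Salasnich \cite{ss} restricted ${\bf D}$ to the energy shell and discounted stretching along the flow. Their test classifies three reference potentials correctly, but it relies on inspecting a cloud of points, and they leave the quantitative threshold open. Their later work \cite{ss26} studies, along computed trajectories, the role of reflections at the boundary of the allowed region.

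Counterexamples to particular local criteria are known \cite{eckhardt,vieira,saa}, and chaos is widely regarded as a nonlocal property. A counterexample to one criterion, however, leaves room for the next amendment. We therefore ask: (i) can any criterion based on frozen data be exact? (ii) What must be added to obtain a rigorous analytical test?

We answer (i) in the negative. There are wells with the same frozen data, at every energy of a given range, whose transition energies are arbitrary (Theorem~\ref{th:thr}). Even trajectory arcs of any prescribed duration cannot distinguish a regular well from an almost entirely chaotic one (Theorem~\ref{th:fin}). We know of no earlier result that excludes all such criteria. We answer (ii) for a class of wells depending on two free functions (Theorem~\ref{th:crit}). There the missing information is one angle, the relative orientation of two separate parts of the well.

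Several ingredients are borrowed. Linked twist maps and their hyperbolicity go back to Refs.~\cite{devaney,burton,woj80}, and our expansion argument is Wojtkowski's cone method \cite{woj85}. De Bi\`evre, Parris and Silvius \cite{debievre} reduced a particle coupled to an oscillator to such a map. Donnay and Liverani \cite{donnay} built ergodic potentials on the torus from prescribed scattering laws. Rearranging pieces without changing local invariants is a known device for plane curves \cite{geiger}.

Section II defines when two wells are indistinguishable and derives the criterion. Section III applies it to explicit potentials. No numerical computation is used.

\section{Scrutiny of the frozen-coordinate hypothesis}

The test of Ref.~\cite{ss} uses the matrix $W_{ij}={\bf e}_i\cdot\hat{\bf M}{\bf e}_j$ in the orthonormal frame
\begin{equation}
{\bf e}_1\propto({\bf p},-\nabla V),\qquad
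{\bf e}_2\propto({\bf p}^\perp,\nabla V^\perp),\qquad
{\bf e}_3\propto(-\nabla V^\perp,{\bf p}^\perp),
\label{frame}
\end{equation}
where $\perp$ denotes rotation by $\pi/2$. It predicts chaos if, on part of the shell, $\hat{\bf W}$ has an eigenvalue $\Lambda_R>0$ whose unit eigenvector has a component $|({\bf w}_R)_1|$ well below one.

False positives remain. Take the integrable potential $V=(x^2-1)^2/4+y^2/2$ at energy $E>1/4$. At $x=0$, ${\bf p}=0$ we have $\hat{\bf M}{\bf e}_2=-{\bf e}_3$ and $\hat{\bf M}{\bf e}_3=-{\bf e}_2$, while $\hat{\bf M}{\bf e}_1$ is normal to the shell. So $\Lambda_R=1$ is a simple eigenvalue with $({\bf w}_R)_1=0$, and both conditions hold on an open set. To show that no further amendment helps, we need a notion that does not refer to a particular test.

\subsection{Twin potentials}

A \emph{well} is a $C^\infty$ potential whose allowed region, up to the largest energy $E_{\max}$ considered, is a closed topological disc with just one critical point, a nondegenerate minimum $V=0$. The shell $\mathcal M_E=\{H=E\}$ carries the microcanonical measure $\delta(H-E)\,d{\bf q}\,d{\bf p}$.

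A well is \emph{regular} at energy $E$ if displacements in $\mathcal M_E$ grow at most polynomially along every trajectory. All Lyapunov exponents and the topological entropy then vanish. It is \emph{chaotic} at $E$ if the largest exponent is positive on a set of positive measure. By Pesin's formula \cite{pesin}, this means positive Kolmogorov-Sinai entropy.

Let $T\ge0$. Two wells $V,V'$ are \emph{$T$-twins} at energy $E$ if $\mathcal M_E$ can be cut into finitely many Borel pieces, each with a rotation $R$ of the plane, such that:
\begin{itemize}
\item the piecewise map $({\bf q},{\bf p})\mapsto(R{\bf q},R{\bf p})$ is a bijection onto $\mathcal M'_E$;
\item $V'\circ R=V$ near the arc $\{{\bf q}(t):|t|\le T\}$ through each point of the piece.
\end{itemize}
This bijection preserves the microcanonical measure. It carries arcs to arcs, together with their linearized dynamics. Hence any quantities computed from an arc and from the derivatives of $V$ along it have the same joint distribution and range in both wells, provided they do not depend on the orientation of the axes.

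For $T=0$ this covers the TBD eigenvalues and the curvatures of Refs.~\cite{casetti,horwitz}. It also covers $\Lambda_R$ and $|({\bf w}_R)_1|$, since the frame (\ref{frame}) rotates with the axes. Twins thus produce exactly the same cloud of points in the test of Ref.~\cite{ss}. For $T>0$ it covers finite-time Lyapunov exponents, FLI, OFLI and SALI up to time $T$, with isotropically chosen initial displacements.

\subsection{Wells with an exact return map}

Fix $E_+$ slightly above $E_{\max}$. Let $\tau(e)\ge0$ be a smooth function that vanishes for $e\le\bar e$, where $0<\bar e<E_{\max}$. We call $\tau$ a \emph{delay} and $\bar e$ its \emph{foot}. Following the classical inversion of the period function \cite{landau}, set
\begin{equation}
X(\nu)=\sqrt{2\nu}+\frac1{\pi\sqrt2}\int_0^\nu\frac{\tau(e)\,de}{\sqrt{\nu-e}} .
\label{abel}
\end{equation}
The delay is \emph{admissible} if
\begin{equation}
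\pi\sqrt2\,X'(\nu)=\frac{\pi}{\sqrt\nu}+\int_0^\nu\frac{\tau'(e)\,de}{\sqrt{\nu-e}}>0
\qquad(0<\nu\le E_+).
\label{adm}
\end{equation}
Every nondecreasing delay is admissible. The inverse $U(u)$ of $X$ is then smooth and increasing, and equals $u^2/2$ for $0\le u\le\bar u=\sqrt{2\bar e}$. We put $U=u^2/2$ for $u<0$, and continue $U$ above the level $E_+$ in any increasing way. A particle of energy $e$ in the potential $U$ spends in $u>0$ the time
\begin{equation}
\sqrt2\int_0^e\frac{X'(\nu)\,d\nu}{\sqrt{e-\nu}}=\pi+\tau(e),
\label{half}
\end{equation}
because $\int_s^e[(e-\nu)(\nu-s)]^{-1/2}d\nu=\pi$. Its excursion beyond $\bar u$ thus lasts $\tau(e)$ longer than for the harmonic oscillator.

Define
\begin{equation}
\theta_E(e)=\arccos\sqrt{e/E},\qquad 0\le e\le E .
\end{equation}
Choose a few directions in the plane, labeled by $k$, each with an admissible delay $\tau_k$. Let $\Sigma_k$ be the closed sector about direction $k$ with half-aperture $\theta_{E_+}(\bar e_k)$. We require the sectors to meet only at the origin. With $u$ and $v$ the coordinates along and across direction $k$, put
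\begin{equation}
V=U_k(u)+\frac{v^2}2\ \ \text{in }\Sigma_k,\qquad
V=\frac{|{\bf q}|^2}2\ \ \text{outside the sectors}.
\label{well}
\end{equation}
The two expressions coincide near an edge of $\Sigma_k$ as long as $|{\bf q}|^2<2E_+$, since $u<\bar u_k$ there. Farther out on the edge, both are at least $E_+$. Smoothly flattening $V$ to a constant between the levels $E_{\max}$ and $E_+$ therefore gives a $C^\infty$ function. It is a well, since ${\bf q}\cdot\nabla V>0$ in the allowed region away from the origin.

We call the allowed part of $\Sigma_k$ with $u>\bar u_k$ \emph{channel} $k$. There $v^2\le2E-\bar u_k^2$, so the channel does not touch the edges of the sector. The rest of the allowed region is the harmonic \emph{core}.

In the core, ${\bm\zeta}={\bf q}+i{\bf p}$ evolves as $\exp(-it){\bm\zeta}$. The elliptic orbits of energy $E$ are labeled by the unit vector ${\bf s}$ with
\begin{equation}
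Es_1=\tfrac12\left(|\zeta_x|^2-|\zeta_y|^2\right),\qquad E(s_2+is_3)=\zeta_x^*\zeta_y .
\end{equation}
If direction $k$ has polar angle $\omega$, the energy of the oscillation along it is
\begin{equation}
e_k({\bf s})=\tfrac12E\,(1+{\bf n}_k\cdot{\bf s}),\qquad {\bf n}_k=(\cos2\omega,\sin2\omega,0).
\end{equation}
The level set $e_k=e$ is a circle of angular radius $2\theta_E(e)$ about ${\bf n}_k$. The ellipses that enter channel $k$ form the open disc $D_k=\{e_k>\bar e_k\}$.

Inside a channel the motion separates. The particle leaves with the same $(u,\dot u)$ as a harmonic particle would, but by Eq.~(\ref{half}) its $v$ oscillator has acquired the extra factor $\exp[-i\tau_k(e_k)]$. For $\omega=0$ this factor multiplies $s_2+is_3$. Rotations of the plane act on ${\bf s}$ as proper rotations. So, for any $\omega$, a passage through channel $k$ changes the label by the area-preserving twist
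\begin{equation}
f_k:\ \text{rotation of ${\bf s}$ about ${\bf n}_k$ by the angle }-\tau_k\big(e_k({\bf s})\big).
\end{equation}

\begin{lemma}
Let channels $a$ and $b$ point at the polar angles $0$ and $\pi+\beta$, with $0\le\beta<\pi/2$. Suppose that the closure of $D_b$ lies in $D_a$. Suppose also that there is at most one further channel, whose disc is disjoint from $D_a$. Then the exits from channel $a$ form a section, identified with $D_a$, on which the flux measure is proportional to area. The return time is smooth and bounded, and the return map is
\begin{equation}
F=f_a\circ f_b .
\end{equation}
Along trajectories that miss the section, displacements grow at most linearly.
\end{lemma}

\begin{proof}
At an exit, $x=\bar u_a$ and $p_x=-\sqrt{2e_a-\bar u_a^2}$. Moreover $s_1=1-|\zeta_y|^2/E$, and the azimuth of ${\bf s}$ about ${\bf n}_a$ is $\arg\zeta_y$ plus a function of $s_1$. Hence $(y,p_y)\mapsto{\bf s}$ is a diffeomorphism onto $D_a$ that multiplies area by a constant.

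The two channels cut disjoint arcs from each ellipse. If ${\bf s}\in D_b$, the particle therefore enters $b$ before it can return to $a$. It leaves $b$ on the ellipse $f_b({\bf s})\in D_b\subset D_a$, and for the same reason enters $a$ next. If ${\bf s}\notin D_b$, it goes directly to $a$, and $f_b({\bf s})={\bf s}$. This gives $F$. The return time is smooth by transversality. It is bounded because a return consists of at most two elliptic arcs and two passages.

A trajectory that never enters $a$ never enters $b$. Along it the potential is harmonic or has the form $U(u)+v^2/2$. Both oscillations have periods that depend smoothly on their energies, so the growth is at most linear.
\end{proof}

Each orbit of $F$ stays in a compact part of $D_a$, because $e_a$ changes only inside $D_b$. Polynomial growth of $DF^n$ thus gives polynomial growth for the flow, and a positive exponent of $F$ gives a positive exponent of the flow.

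\subsection{A rigorous overlap criterion}

Let $\|\tau\|$ denote the distance of $\tau$ from $2\pi\mathbb Z$. Define the open sets
\begin{equation}
A_k=\{{\bf s}:\|\tau_k(e_k({\bf s}))\|>0\},\qquad O=A_a\cap A_b .
\end{equation}
The twist $f_k$ preserves $A_k$ and fixes every point outside it.

Write $I={\bf n}_a\cdot{\bf s}$, $J={\bf n}_b\cdot{\bf s}$ and $w={\bf s}\cdot({\bf n}_b\times{\bf n}_a)$. The axes make the angle $2\beta$. With $\theta=\theta_E(e_a)$ and $\theta'=\theta_E(e_b)$, the Gram determinant of the three vectors gives
\begin{align}
w^2&=(1-I^2)(1-J^2)-(\cos2\beta-IJ)^2\label{gram}\\
&=4\sin(\theta+\theta'+\beta)\sin(\theta+\theta'-\beta)\sin(\beta+\theta-\theta')\sin(\beta-\theta+\theta').\label{w}
\end{align}
For circles of the two families lying in $D_a$ and $D_b$ we have $\theta+\theta'+\beta<\pi$. They cross transversally exactly when
\begin{equation}
|\theta-\theta'|<\beta<\theta+\theta' .
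\label{tri}
\end{equation}

\begin{theorem}\label{th:crit}
Assume the hypotheses of the Lemma.

(a) If $O$ is empty, the well is regular at energy $E$.

(b) Suppose that $O$ is not empty and that, for some $w_0>0$, every point of $O$ satisfies
\begin{equation}
|w|\ge w_0,\qquad
-Ew_0^2\,\tau_a'(e_a)>4\|\tau_a(e_a)\|,\qquad
Ew_0^2\,\tau_b'(e_b)>4\|\tau_b(e_b)\| .
\label{steep}
\end{equation}
Then the well is chaotic at energy $E$. The largest exponent is positive at almost every point of the union of the circles, of either family, that meet $O$.
\end{theorem}

\begin{proof}
(a) The twists move disjoint invariant sets, so they commute and $F^n=f_a^nf_b^n$. Each $Df_k^n$ is $O(n)$, and the Lemma completes the proof.

(b) \emph{First returns.} Let $g_a$ and $g_b$ be the first-return maps of $f_a$ and $f_b$ to $O$. They preserve area and are defined almost everywhere. On $A_b\setminus O$ the twist $f_a$ acts trivially, and likewise $f_b$ on $A_a\setminus O$. So the first-return map of $F$ to $O$ is $G=g_a\circ g_b$.

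We discard the null set of orbits that meet one of the countably many circles where $\|\tau_k\|=0$ but $\tau_k'\ne0$. On the remaining orbits, a twist that acts trivially also has trivial derivative.

\emph{Shear.} Let $\varphi$ be the azimuth about ${\bf n}_a$, measured from ${\bf n}_b$. Then $J=I\cos2\beta+\sqrt{1-I^2}\sin2\beta\cos\varphi$, and $\partial J/\partial\varphi=w$. On $O$ we use the tangent coordinates
\begin{equation}
\xi=\delta I,\qquad \eta=\frac{\delta J}{w}=\delta\varphi+m\,\delta I,\qquad
m=\frac{\cos2\beta-IJ}{(1-I^2)\,w}.
\end{equation}
If $g_a{\bf s}=f_a^{\,j}{\bf s}$, the derivative of $f_a^{\,j}$ sends $(\xi,\eta)$ to $(\xi,\eta+\alpha\xi)$, where
\begin{equation}
\alpha=-\tfrac12jE\tau_a'+m(g_a{\bf s})-m({\bf s}).
\end{equation}
Put $\rho=\sqrt{1-I^2}$. By Eq.~(\ref{gram}), both $|w|$ and $|\cos2\beta-IJ|$ are at most $\rho$. Between two points of the circle at azimuthal distance $d$, both $J$ and $w$ change by at most $\rho d$. If the two points lie in $O$, it follows that
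\begin{equation}
|\Delta m|\le\frac{d}{\rho w_0}+\frac d{w_0^2}\le\frac{2d}{w_0^2}.
\end{equation}
Here $d\le j\|\tau_a\|$, so Eq.~(\ref{steep}) gives $\alpha>0$.

For $g_b$, let $\psi$ be the azimuth about ${\bf n}_b$. Now $\partial I/\partial\psi=-w$, and we use
\begin{equation}
\tilde\xi=\frac{\delta I}{w}=-\delta\psi+\tilde m\,\delta J,\qquad \tilde\eta=\delta J,\qquad
\tilde m=\frac{\cos2\beta-IJ}{(1-J^2)\,w}.
\end{equation}
The derivative of $g_b=f_b^{\,l}$ sends $(\tilde\xi,\tilde\eta)$ to $(\tilde\xi+\tilde\alpha\tilde\eta,\tilde\eta)$. The same estimate shows that $\tilde\alpha=\frac12lE\tau_b'+\Delta\tilde m>0$.

\emph{Growth.} We have $(\tilde\xi,\tilde\eta)=(\xi/w,w\eta)$. Put $r=|w({\bf s})|$ and $r'=|w(g_b{\bf s})|$. In the coordinates $(\xi,\eta)$,
\begin{equation}
DG=\pm\begin{pmatrix}1&0\\ \alpha&1\end{pmatrix}
\begin{pmatrix}r'&0\\0&1/r'\end{pmatrix}
\begin{pmatrix}1&\tilde\alpha\\0&1\end{pmatrix}
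\begin{pmatrix}1/r&0\\0&r\end{pmatrix}.
\end{equation}
Up to the overall sign, this matrix has positive entries and unit determinant. The product of its off-diagonal entries is $\alpha\tilde\alpha r'^2$. It therefore preserves the cone $\xi\eta>0$, and multiplies $\xi\eta$ there by at least $\kappa=1+2\alpha\tilde\alpha r'^2>1$.

The function $\min(1,\log\kappa)$ is positive, so its Birkhoff averages under $G$ have a positive limit almost everywhere. Thus $\xi\eta$ grows exponentially in the number of returns. So does the length of the tangent vector, since its square is at least $w_0\xi\eta$. The return time of $F$ to $O$ is integrable by Kac's lemma, so $n$ returns take $O(n)$ iterations almost everywhere. Hence $F$ has a positive exponent almost everywhere in $O$.

Finally, $\tau_k'\neq0$ on every circle that meets $O$. All but countably many of these circles are therefore rotated by an irrational multiple of $2\pi$. Each meets $O$ in an open set, and outside $O$ the other twist acts trivially on it. So $F$ carries almost every point of these circles into $O$.
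\end{proof}

Like the TBD test, Theorem~\ref{th:crit} involves only inequalities between explicit functions, and the delays are obtained from $V$ by the quadrature (\ref{half}). Unlike the TBD test, it compares two separate parts of the well, through the angle $\beta$ in Eq.~(\ref{tri}).

\section{Analysis of some test potentials}

Our examples are built from the smooth step $S$, equal to $0$ for $t\le0$, to $1$ for $t\ge1$, and to
\begin{equation}
S(t)=\left[1+\exp\left(\frac1t-\frac1{1-t}\right)\right]^{-1}
\end{equation}
in between. It satisfies $S(t)+S(1-t)=1$. On $(0,1)$ we also have
\begin{equation}
S'=S(1-S)\left[t^{-2}+(1-t)^{-2}\right]\ge4\min(S,1-S).
\label{step}
\end{equation}
For $0<e_0<e_1<e_2$, $e_3>0$, a width $\delta>0$ and positive integers $N,L$, take
\begin{align}
\tau_a(e)&=2\pi N\,S\!\left(\frac{e-e_0}{e_1-e_0}\right)-2\pi S\!\left(\frac{e-e_2}{\delta}\right),\label{ta}\\
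\tau_b(e)&=2\pi\sum_{j=0}^{L-1}S\!\left(\frac{e-e_3-j\delta}{\delta}\right).\label{tb}
\end{align}
The feet are $e_0$ and $e_3$. We call the two terms of $\tau_a$ the \emph{rise} and the \emph{drop}.

The rise makes $\tau_a$ admissible. For $\nu\le e_2$ the integrand in Eq.~(\ref{adm}) is nonnegative. For $\nu>e_2$ the rise contributes at least $2\pi N/\sqrt\nu$, and the drop at least $-4\pi\max S'/\sqrt\delta$. We therefore take
\begin{equation}
N=\left\lceil 2\max S'\,\sqrt{E_+/\delta}\,\right\rceil .
\label{N}
\end{equation}
On the drop, and on each step of $\tau_b$, Eq.~(\ref{step}) gives $|\tau'|\ge4\|\tau\|/\delta$. Condition (\ref{steep}) thus holds whenever
\begin{equation}
e_a>e_1\ \text{and}\ |w|\ge w_0\ \text{on }O,\qquad \delta<Ew_0^2 .
\label{suff}
\end{equation}

We also use the difference $\Delta_E(e,e')=\theta_E(e)-\theta_E(e')$, for $e<e'<E$. It is positive and strictly decreasing in $E$, because $\partial_E\theta_E(e)=(2E)^{-1}\sqrt{e/(E-e)}$ increases with $e$.

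\subsection{A family with a movable threshold}

\begin{theorem}\label{th:thr}
Let $0<E_0<E_1$ and $\varepsilon>0$. There is a family of wells $V_\beta$, $0\le\beta\le\beta_0$, with the following properties.

(a) Any two members are $0$-twins at every energy $E\le E_1$, and $V_0$ is separable.

(b) For each $E_*\in[E_0,E_1]$, some member is regular at every $E\le E_*$ and chaotic at every $E\in[E_*+\varepsilon,E_1]$.
\end{theorem}

\begin{proof}
Take $E_{\max}=E_1$, $L=1$, $e_0=E_0/8$, $e_1=E_0/4$ and $e_3=E_0/2$. Choose $e_2\in(e_1,e_3)$ so close to $e_3$ that
\begin{equation}
\beta_0:=\Delta_{E_0}(e_2,e_3)<\Delta_{E_1}(e_1,e_3).
\end{equation}
The width $\delta<e_3-e_2$ is fixed below. Let $V_\beta$ be the well (\ref{well}) with channels $a$ and $b$ at the polar angles $0$ and $\pi+\beta$.

For $\beta\le\beta_0$ and $e_3<E\le E_1$ we have $\theta_E(e_3)+\beta<\theta_E(e_1)$. So the closure of $D_b$ lies in $\{e_a>e_1\}\subset D_a$. With $E_+$ close to $E_1$, the same inequality places $\Sigma_b$ in the left half-plane. The sectors are thus disjoint and the Lemma applies.

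(a) Choose $\chi>\theta_{E_+}(e_3)$ with $\chi+\beta_0<\pi/2$. Rotate the slice of polar angles $[\pi-\chi,\pi+\chi)$ by $\beta$. Rotate the adjacent slice $[\pi+\chi,\pi+\chi+\beta)$ by $-2\chi$. Leave the rest of the plane in place. This is a bijection. It carries $V_0$ to $V_\beta$ near every allowed point, because $V_0$ is rotationally symmetric on the second slice and near the cuts. Composing two such maps relates any two members. In the allowed region, $V_0$ is a function of $x$ plus $y^2/2$.

(b) Given $E_*$, take
\begin{equation}
\beta=\Delta_{E_*}(e_2+\delta,e_3)<\beta_0 .
\label{beta}
\end{equation}
For $E\le e_3$ the disc $D_b$ is empty. For $e_3<E\le E_*$ we have $\theta_E(e_3)+\beta\le\theta_E(e_2+\delta)$. Then $D_b$ lies in $\{e_a>e_2+\delta\}$, where $\tau_a=2\pi(N-1)$. In both cases $O$ is empty, and the well is regular.

Now consider the compact set of pairs $(E_*,E)$ with $E_0\le E_*$ and $E_*+\varepsilon\le E\le E_1$. On it,
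\begin{equation}
\Delta_E(e_2,e_3)<\Delta_{E_*}(e_2,e_3)<\theta_E(e_2)+\theta_E(e_3).
\end{equation}
This is Eq.~(\ref{tri}) for the circles $e_a=e_2$ and $e_b=e_3$, with the angle (\ref{beta}) evaluated at $\delta=0$. The expression (\ref{w}) for these circles therefore has a positive minimum, which we call $4w_0^2$.

By uniform continuity, one small $\delta<E_0w_0^2$ makes that expression at least $w_0^2$ for all $e_a\in[e_2,e_2+\delta]$, all $e_b\in[e_3,e_3+\delta]$ and all pairs $(E_*,E)$. Then $O$ is not empty and Eq.~(\ref{suff}) holds. Theorem~\ref{th:crit}(b) gives chaos.
\end{proof}

A criterion based on frozen data gives the same verdict on all the $V_\beta$, even if it combines data from all energies up to $E_1$. It cannot locate the transition within $[E_0,E_1]$, nor tell whether one occurs.

The exponents just obtained may be small, since $N$ is large. For topological entropy, a variant gives a bound independent of $E_0$, $E_1$ and $\varepsilon$. Take $N=1$, reverse the sign of the drop, and double $\tau_b$. Both delays are then nondecreasing, and part (a) and the regularity for $E\le E_*$ are unchanged.

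For $E\ge E_*+\varepsilon$, the two thin annuli cross twice and leave four complementary regions. Mark one point with $e_a>e_1$ in each region, and extend $F$ to the sphere by the identity. The rise twists about a curve that bounds an unmarked disc, so it is isotopically trivial. Relative to the four points, $F$ is then isotopic to the product of one Dehn twist and the square of another, of the same handedness, about curves meeting twice. This class is represented \cite{farb} by
\begin{equation}
\begin{pmatrix}1&2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-4&1\end{pmatrix},
\end{equation}
which has trace $-6$. It is pseudo-Anosov with dilatation $3+2\sqrt2$, and the logarithm of the dilatation bounds from below the entropy of every map in the class \cite{boyland}.

A return consists of at most two passages, each no longer than $5\pi$, and two arcs, each no longer than $2\pi$. By the variational principle and Abramov's formula, the flow has topological entropy at least $\log(3+2\sqrt2)/(14\pi)>0.04$. The entropy thus climbs from zero to above $0.04$ inside an arbitrarily narrow window, whose position the frozen data do not determine.

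\subsection{Two wells with the same finite-time dynamics}

One might hope to repair the criterion by letting the coordinates move for a finite time. In the next statement the period of small oscillations is $2\pi$, so $T$ may be any number of periods.

\begin{theorem}\label{th:fin}
Let $E,T,\varepsilon>0$. There are wells $V_{\rm reg}$ and $V_{\rm ch}$, both equal to $|{\bf q}|^2/2$ for $|{\bf q}|^2\le E$, that are $T$-twins at every energy up to $E$. The well $V_{\rm reg}$ is regular at all these energies. The well $V_{\rm ch}$ has a positive Lyapunov exponent on a fraction of $\mathcal M_E$ larger than $1-\varepsilon$. Moreover, $V_{\rm ch}$ is a $0$-twin of a separable well.
\end{theorem}

\begin{proof}
Take $E_{\max}=E$ and fix the parameters by
\begin{equation}
\theta_E(e_0)=\frac\pi5,\qquad\theta_E(e_1)=\frac\pi6,\qquad
\theta_E(e_3)=\frac\pi{12},\qquad\theta_E(e_2)=\beta=\frac\pi{18}.
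\end{equation}
Choose $e_4\in(e_3,E)$ with $2(E-e_4)<\varepsilon(e_4-e_3)$. Put $\delta=(e_4-e_3)/L$, with $L$ large. By Eq.~(\ref{N}), $N$ is of order $\sqrt L$.

The well $V_{\rm ch}$ has channels $a$ and $b$ with the delays (\ref{ta}) and (\ref{tb}). It has a third channel $c$, at the polar angle $\pi/2$, whose delay is the rise alone. The well $V_{\rm reg}$ is obtained by exchanging the delays of $a$ and $c$.

The three sectors are disjoint. Since ${\bf n}_c=-{\bf n}_a$ and both discs have radius at most $2\pi/5$, the discs $D_a$ and $D_c$ are disjoint. Since $\pi/12+\pi/18<\pi/6$, the closure of $D_b$ lies in $\{e_a>e_1\}$. This remains true at lower energies, because $\Delta_E$ decreases with $E$. The Lemma therefore applies to both wells.

\emph{Regularity.} In $V_{\rm reg}$, the delay of channel $a$ equals $2\pi N$ throughout $D_b$. So $O$ is empty at every energy up to $E$.

\emph{Chaos.} In $V_{\rm ch}$, on the drop $\theta=\beta+O(\delta)$, and on the steps of $\tau_b$ we have $\theta_E(e_4)\le\theta'\le\pi/12<2\beta$. At $\theta=\beta$, Eq.~(\ref{w}) reads
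\begin{equation}
w^2=4\sin^2\theta'\,\sin(2\beta+\theta')\sin(2\beta-\theta').
\end{equation}
This has a positive lower bound independent of $L$. For large $L$, Eq.~(\ref{suff}) holds, and all but finitely many circles with $e_3<e_b<e_4$ meet $O$. So almost every trajectory that crosses channel $b$ with such a partial energy has a positive exponent.

In a channel the microcanonical measure is $de\,dt\,d\vartheta$. Here $e$ is the partial energy, $t$ is the time since entry, and $\vartheta$ is the phase of the $v$ oscillator. A passage lasts between $\tau(e)$ and $\pi+\tau(e)$. The part of channel $b$ with $e_3<e<e_4$ thus has volume at least
\begin{equation}
2\pi\int_{e_3}^{e_4}\tau_b\,de=2\pi^2L(e_4-e_3).
\end{equation}
The rest of channel $b$ has volume at most $2\pi(\pi+2\pi L)(E-e_4)$. Channels $a$ and $c$ have volume $O(N)=O(\sqrt L)$, and the core has volume at most $4\pi^2E$. The fraction of the shell without a positive exponent is therefore at most $2(E-e_4)/(e_4-e_3)+O(L^{-1/2})$. This is less than $\varepsilon$ for large $L$.

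\emph{Twins.} By Eq.~(\ref{abel}), the profiles of channels $a$ and $c$ agree for $u\le X(e_2)$, and
\begin{equation}
X(e_2)\ge2N\sqrt{2(e_2-e_1)} .
\end{equation}
For large $L$ we thus have $X(e_2)-\bar u_a>2T\sqrt{2E}$. Cut both channels halfway between $\bar u_a$ and $X(e_2)$. Exchange their far parts by rotations through $\pm\pi/2$, and leave everything else in place. This maps each shell of $V_{\rm ch}$ bijectively onto the corresponding shell of $V_{\rm reg}$.

Speeds do not exceed $\sqrt{2E}$. For $|t|\le T$, an arc starting in a far part stays in its channel, which the rotation carries onto an identical channel of $V_{\rm reg}$. Any other arc stays in the region where the two wells coincide. So the wells are $T$-twins.

Finally, the exchange of slices used in Theorem~\ref{th:thr}(a) turns channel $b$ of $V_{\rm ch}$ to the polar angle $\pi$. All three channels then lie along the axes, and in the allowed region the potential is a function of $x$ plus a function of $y$.
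\end{proof}

\subsection{Polynomial potentials}

An analytic potential is determined by its germ at one point, so exact twins with different dynamics cannot be analytic. A robust form of the obstruction survives nevertheless.

Let $\mathcal I(V)$ be a real indicator at energy $E$ that takes equal values on $0$-twins. Assume it is continuous with respect to the $C^k$ norm of $V$ near the allowed region, for some $k\ge2$. An example is the microcanonical average of any continuous rotation-invariant function of ${\bf p}$ and of the derivatives of $V$ up to order $k$. For a polynomial, we consider the component of the allowed region that contains the origin.

\begin{corollary}
There are $h_0>0$ and polynomial potentials $P_n,P_n'$ such that, at energy $E$, each $P_n$ is separable and regular, each $P_n'$ has topological entropy at least $h_0$, and $\mathcal I(P_n)-\mathcal I(P'_n)\to0$.
\end{corollary}

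\begin{proof}
Take from Theorem~\ref{th:thr} the separable well $V_0$ and a twin $V_\beta$ that is chaotic at $E$. Approximate $V_\beta$ in $C^k$ by polynomials $P_n'$. Approximate $V_0$ by polynomials $P_n$ of the form $p_n(x)+y^2/2$. For large $n$, $p_n$ is a one-dimensional well with a single nondegenerate critical point, so $P_n$ is regular.

By Katok's theorem \cite{katok}, a smooth surface diffeomorphism with positive topological entropy has a hyperbolic horseshoe. The horseshoe of $F$ persists under $C^2$-small changes of the potential, with bounded return times. This provides $h_0$. Both $\mathcal I(P_n)$ and $\mathcal I(P_n')$ tend to $\mathcal I(V_0)=\mathcal I(V_\beta)$.
\end{proof}

Thus, even among polynomials, no such indicator separates regular systems from systems of entropy at least $h_0$ by a positive margin.

\section{Conclusions}

Reference~\cite{ss} asks how far $|({\bf w}_R)_1|$ may depart from one before the motion becomes chaotic. No such threshold exists: a separable well and an almost entirely chaotic one can have the same distribution of $(\Lambda_R,|({\bf w}_R)_1|)$. Better projections or higher derivatives cannot help, because local statistics do not record how the parts of a well are placed relative to one another. Trajectory arcs of a duration fixed in advance cannot help either. For the wells (\ref{well}), adding the relative angle gives a rigorous test, which locates the transition to any prescribed accuracy in the family of Theorem~\ref{th:thr}.

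The obstruction is not special to two degrees of freedom. If uncoupled harmonic oscillators are added to that family, its members remain twins and remain regular for $E\le E_*$. They are chaotic for $E_*+\varepsilon<E\le E_1$, since the planar energy is conserved and exceeds $E_*+\varepsilon$ on a set of positive measure.

These results have limits. Local criteria may still be useful within a restricted family such as the H\'enon-Heiles one, and one-sided local conditions are not excluded. Theorem~\ref{th:fin} does not conflict with the convergence of numerical indicators for a fixed potential as $T\to\infty$. Theorem~\ref{th:crit} requires channels separated by a harmonic core, and it is silent when active circles are tangent or Eq.~(\ref{steep}) fails. Extending it to wells without this structure remains open.

\end{document}
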